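\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheoremstyle{plain2}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}%
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{plain2}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dr}{\,\frac{dr}{r}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc Sharp universal bounds for all the eigenvalues of Aharonov--Bohm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how far an Aharonov--Bohm pole with half--integer circulation can move the Dirichlet spectrum of a planar domain. Let $\lambda_k^a$ be the $k$--th eigenvalue with pole at $a$, and $\lambda_k$ the $k$--th eigenvalue without the pole. We prove that
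\[
\frac{\pi^2}{j_1^2}\,\lambda_k\le\lambda_k^a\le\frac{\pi^2}{j_0^2}\,\lambda_k
\]
for every bounded open set, every pole and every $k$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. The upper bound is optimal for each $k\ge1$ and the lower bound for each $k\ge2$. Among connected sets only the disk centered at the pole gives equality. We also find the optimal upper bound for every circulation. We apply these results to the maximum of $a\mapsto\lambda_k^a$ and to the energy of spectral minimal partitions with one odd junction. The proof transplants eigenfunctions by a map which is linear over the real numbers but not over the complex ones.
\end{abstract}

\section{Introduction}

Aharonov--Bohm operators with half--integer circulation have a real structure, and their eigenfunctions have nodal lines ending at the pole \cite{HHHO}. For this reason they describe the spectral minimal partitions of \cite{HHT} which are not nodal, see \cite{BHH,HH}. Noris and Terracini \cite{NT} regarded the eigenvalues as functions $a\mapsto\lambda_k^a$ of the pole. They related the critical points of these functions to multiple junctions of nodal lines, and they showed that $\lambda_1^a$ has an interior maximum, at which it is double. The local behavior of these functions is by now well understood: we refer to \cite{BNNT,Le} for their continuity and regularity, and to \cite{AF} for their asymptotic expansion.

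In this paper we answer a global question: which values can $\lambda_k^a$ take, compared with the eigenvalue $\lambda_k$ of the operator without the pole? We write $j_{\nu,n}$ for the $n$--th positive zero of $J_\nu$ and $j_\nu=j_{\nu,1}$, so that $j_{1/2}=\pi$.

\begin{teo}\label{main}
Let $\Omega\subset\R^2$ be a bounded open set and $a\in\R^2$. For every $k\ge1$, the Dirichlet eigenvalues of the Aharonov--Bohm operator with pole $a$ and half--integer circulation satisfy
\begin{equation}\label{eq:main}
\frac{\pi^2}{j_1^2}\,\lambda_k\ \le\ \lambda_k^a\ \le\ \frac{\pi^2}{j_0^2}\,\lambda_k .
\end{equation}
The constant $\pi^2/j_0^2=1.7066\ldots$ is optimal for each $k\geq1$, and the constant $\pi^2/j_1^2=0.6722\ldots$ is optimal for each $k\ge2$, even among simply connected domains.
\end{teo}

For $k=1$ the optimal lower bound is the diamagnetic inequality $\lambda_1\le\lambda_1^a$. Thus the infimum and the supremum of $\lambda_k^a/\lambda_k$ are known for every index.

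The diamagnetic inequality does not extend to higher eigenvalues. The substitutes for it that we know of concern eigenvalue sums and Riesz means, see \cite{ELV,FH}. Sharp geometric bounds for low Aharonov--Bohm eigenvalues, in the Neumann and Steklov problems and on surfaces, can be found in \cite{CPS,MPS}. We are not aware of an earlier sharp comparison which holds index by index.

We now describe the setting, which allows an electric potential and any circulation. Throughout the paper $V\in L^\infty(\Omega)$ is nonnegative, and $(r,\theta)$ are polar coordinates centered at $a$. For $\nu\in\R$ let
\[
Q_\nu(u)=\int_\Omega\Big(|\partial_ru|^2+\frac{|(-i\partial_\theta+\nu)u|^2}{r^2}+V|u|^2\Big).
\]
Let $\HH_\nu$ be the closure of $C_c^\infty(\Omega\setminus\{a\},\C)$ in the form norm, and let $\lambda_1^a(\nu)\le\lambda_2^a(\nu)\le\dots$ be the eigenvalues of $Q_\nu$ on $\HH_\nu$. They are even and $1$--periodic in $\nu$. We set
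\[
\lambda_k=\lambda_k^a(0)=\lambda_k^a(1),\qquad \lambda_k^a=\lambda_k^a(1/2).
\]
Since a point has zero capacity, the $\lambda_k$ are the Dirichlet eigenvalues of $-\Delta+V$. Theorem \ref{main} holds with any such $V$, and its upper bound is a case of the next result.

\begin{teo}[(Arbitrary circulation)]\label{flux}
For $0<\nu\le1/2$ and every $k\ge1$,
\begin{equation}\label{eq:flux}
\lambda_k^a(\nu)\le\frac{j_\nu^2}{j_0^2}\,\lambda_k .
\end{equation}
The constant is optimal for each $k$ and each $\nu$.
\end{teo}

\begin{teo}[(Equality)]\label{equality}
Let $\Omega$ be connected. If equality holds in \eqref{eq:flux}, or in the first inequality of \eqref{eq:main}, then $V=0$ and $\Omega$ is a disk centered at $a$, up to a set of zero capacity. In that case equality holds in \eqref{eq:flux} exactly for $k=1$, and in the first inequality of \eqref{eq:main} exactly for $k=2$.
\end{teo}

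Our first application concerns the maximization problem considered in \cite{NT} for $k=1$.

\begin{coro}[(The optimal pole)]\label{pole}
For every odd $k$,
\[
\frac{\pi^2}{j_1^2}\,\lambda_{k+1}\ \le\ \max_{a\in\R^2}\lambda_k^a\ \le\ \frac{\pi^2}{j_0^2}\,\lambda_k .
\]
If $V=0$ and $\Omega$ consists of $k$ disjoint equal disks, both inequalities are equalities.
\end{coro}

For $k=1$ the two outer terms give $\lambda_2/\lambda_1\le j_1^2/j_0^2$. This is the inequality conjectured by Payne, P\'olya and Weinberger \cite{PPW} and proved by Ashbaugh and Benguria \cite{AB}. It is therefore the product of two sharp inequalities, with an Aharonov--Bohm eigenvalue in the middle.

The second application concerns the energy $\mathfrak L_k$ of a spectral minimal partition, that is, the infimum of $\max_i\lambda_1(\omega_i)$ over $k$ disjoint open subsets $\omega_i$ of $\Omega$. One always has $\lambda_k\le\mathfrak L_k$, with equality when the minimal partitions are nodal \cite{HHT}. We can bound the cost of one odd junction.

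\begin{coro}[(Minimal partitions)]\label{partition}
Let $\Omega$ be smooth and simply connected, and $V=0$. Suppose that some minimal $k$--partition has exactly one interior point at which an odd number of arcs meet. Then $\mathfrak L_k\le(\pi^2/j_0^2)\,\lambda_k$.
\end{coro}

Let us describe the method. To pass from a circulation $\sigma$ to a larger circulation $\tau$, we multiply by the quotient $f$ of the corresponding Bessel modes of the disk, continued by a constant outside the disk. This choice of $f$ is borrowed from \cite{AB}, where $\sigma=0$ and $\tau=1$. For a single real eigenfunction it is all that is needed. A complex combination of eigenfunctions, however, carries a current around the pole. The current contributes a term without sign, which multiplication by $f$ does not control at high angular frequencies. We use instead the map
\[
Tu=f\,\Big(\Re u+\frac{i}{s}\Im u\Big),\qquad s>1 .
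\]
Damping the imaginary part releases enough energy to absorb the current. The price is that the resulting inequality holds only on a real hyperplane. This loss does not affect the result, because it is one real dimension and the min--max principle counts complex dimensions.

The argument separates variables around the pole. It does not cover several poles, so it gives no information on partitions with many odd junctions. We also leave open the optimal lower bound for circulations which are not half--integers.

Section \ref{sec:prel} collects the properties of $f$. Section \ref{sec:ineq} contains the inequality satisfied by $T$, which is the core of the work. The three theorems are proved in Section \ref{sec:proofs} and the corollaries in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

Functions on $\Omega$ are extended by zero. For $0<\nu\le1/2$, expansion in Fourier series gives the Hardy inequality $\nu^2\int|u|^2/r^2\le Q_\nu(u)$ of \cite{LW}. Hence
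\begin{equation}\label{eq:domain}
\HH_\nu=\{u\in H^1_0(\Omega):\ u/r\in L^2\},
\end{equation}
and the form norm controls the $H^1$ norm uniformly in $a$. Moreover $\HH_0=H^1_0(\Omega)$.

We treat two changes of circulation, from $\sigma$ to $\tau=\sigma+\nu$, at the same time. Each comes with a parameter $s=\sqrt{1+t}$:
\[
\begin{array}{llll}
\text{Case I:}&\sigma=0,&0<\nu\le\frac12,&t=1.1\,\nu;\\[3pt]
\text{Case II:}&\sigma=\frac12,&\nu=\frac12,&t=0.3456,\quad s=1.16 .
\end{array}
\]
We write
\[
\alpha=j_\sigma^2,\qquad\beta=j_\tau^2,\qquad x=r^2,\qquad \dot p=r\,\frac{dp}{dr}.
\]
Terminating decimals are exact rational numbers. The only numerical information we use is
\[
5.783<j_0^2<5.784,\qquad 9.8696<\pi^2<9.8697,\qquad 14.6819<j_1^2<14.682 .
\]
We shall also need the classical expansions \cite[Chapter XV]{W}
\begin{equation}\label{eq:ML}
\frac{zJ_\mu'(z)}{J_\mu(z)}=\mu-2\sum_{n\ge1}\frac{z^2}{j_{\mu,n}^2-z^2},
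\qquad\sum_{n\ge1}\frac1{j_{\mu,n}^2}=\frac1{4(\mu+1)} .
\end{equation}

Let $\varphi(r)=J_\sigma(j_\sigma r)$ and $Y=-\dot\varphi/\varphi$ on $(0,1)$. By \eqref{eq:ML},
\begin{equation}\label{eq:Y}
Y\ge-\sigma+\frac{2x}{1-x}+\kappa x,\qquad\kappa=\frac{\alpha}{2(\sigma+1)}-2 .
\end{equation}
Here $\kappa>0.89$ in Case I and $\kappa>1.28$ in Case II.

The quotient $J_\tau(j_\tau r)/\varphi(r)$ is positive and analytic on $(0,1]$. Let $f$ be its multiple with $f(1)=1$, and set $f=1$ for $r\ge1$. We define
\[
F=f^2,\qquad w=1-F,\qquad g=\frac{\dot f}{\nu f},
\]
\[
W=x\,f\Delta f+F\big((\beta-\alpha)x-\tau^2+\sigma^2\big).
\]

\begin{lemma}\label{lem:f}
We have $f'(1)=0$. On $(0,1)$ we have
\[
0<f<1,\qquad g\ge1-x,\qquad W=2\nu FgY.
\]
For $r>1$,
\begin{equation}\label{eq:Wout}
W\ge7\nu x\quad\text{in Case I},\qquad W\ge4.812\,x-0.75\ge4.06\,x\quad\text{in Case II}.
\end{equation}
In Case II we also have, on $(0,1)$,
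\begin{equation}\label{eq:g}
1+0.238\,x\le\frac{g}{1-x}\le1+0.355\,x,
\end{equation}
\begin{equation}\label{eq:w}
(1-r)^2\le w\le1-\tfrac32r+\tfrac12r^3\le(1-x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The Bessel equations for $\varphi$ and $f\varphi$ give
\[
\Delta f+2f'\frac{\varphi'}{\varphi}+\Big(\beta-\alpha-\frac{\tau^2-\sigma^2}{r^2}\Big)f=0\qquad\text{on }(0,1).
\]
This proves the formula for $W$. Since $\varphi$ has a simple zero at $1$, it also shows that $f'(1)=0$ and $3f''(1^-)=-W(1^+)$.

Put $\varepsilon_n(\mu)=j_\mu^2/j_{\mu,n}^2$. By \eqref{eq:ML},
\[
g=1-\sum_{l\ge1}c_lx^l,\qquad c_l=\frac2\nu\sum_{n\ge2}\big(\varepsilon_n(\tau)^l-\varepsilon_n(\sigma)^l\big).
\]
Watson's formula \cite[\S15.6]{W} reads
\[
\frac{d}{d\mu}\log j_{\mu,n}=2\int_0^\infty K_0(2j_{\mu,n}\sinh y)\,e^{-2\mu y}\,dy .
\]
Since $K_0$ is decreasing, $\varepsilon_n$ is increasing in $\mu$, and so $c_l\ge0$. The values of $f'(1)$ and $f''(1^-)$ give $\sum c_l=1$ and $\sum lc_l=W(1^+)/(6\nu)$. Consequently
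\[
1+(1-c_1)x\le\frac g{1-x}=\sum_lc_l(1+x+\dots+x^{l-1})\le1+\Big(\sum_l lc_l-1\Big)x .
\]
In particular $g\ge1-x$, and $f$ is increasing. In Case II,
\[
c_1=\frac{j_1^2}2-\frac{2\pi^2}3<0.762,\qquad\sum_llc_l=\frac{j_1^2-\pi^2-3/4}{3}<1.355,
\]
which proves \eqref{eq:g}.

Still in Case II, we integrate $\dot F/F=g$ from $r$ to $1$. With $y=(1-x)/2$ we obtain
\[
y-0.355\,y^2\le\log(F/r)\le y .
\]
If $d=1-r$, then $y=d-d^2/2\le\log(1+d)$, so $F\le1-d^2$. The function $(y-\log(1+y))/y^2$ is decreasing and exceeds $0.37$ at $y=1/2$. Hence $F\ge r(1+y)=r(3-x)/2$. Finally $1-\frac32r+\frac12r^3=(1-r)^2(1+r/2)\le(1-x)^2$. This proves \eqref{eq:w}.

For $r>1$ we have $W=(\beta-\alpha)x-\tau^2+\sigma^2$, which gives \eqref{eq:Wout} in Case II. In Case I we use that $\nu\mapsto j_\nu$ is concave on $[0,\infty)$, see \cite{El}. Thus $j_\nu-j_0\ge2(\pi-j_0)\nu>1.47\,\nu$, and $\beta-\alpha-\nu^2\ge2j_0(j_\nu-j_0)\ge7\nu$.
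\end{proof}

\section{An inequality on a real hyperplane}\label{sec:ineq}

The domain plays no role in this section. For $\mu\geq0$ set
\[
q_\mu(u)=\int_{\R^2}\Big(|\partial_ru|^2+\frac{|(-i\partial_\theta+\mu)u|^2}{r^2}-j_\mu^2|u|^2\Big).
\]
The letter $c$ denotes positive constants which depend only on $\sigma$ and $\nu$.

\begin{prop}\label{prop:key}
In Cases I and II, let $\xi,\eta\in C_c^\infty(\R^2\setminus\{a\})$ be real valued, with $\int_0^{2\pi}\eta(1,\theta)\,d\theta=0$. Then
\begin{equation}\label{eq:key}
q_\sigma(\xi+is\eta)-q_\tau\big(f(\xi+i\eta)\big)\ge c\int_{\{r>1\}}(\xi^2+\eta^2).
\end{equation}
\end{prop}

\subsection{Separation of variables}

For real $p,z\in C_c^\infty(0,\infty)$ define
\[
A(p)=\int_0^\infty\Big[w\big(\dot p^2+(\sigma^2-\alpha x)p^2\big)+Wp^2\Big]\dr,
\]
\[
D(z)=\int_0^\infty\big[\dot z^2+(\sigma^2-\alpha x)z^2\big]\dr,\qquad N(p)=\int_1^\infty xp^2\dr .
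\]
Put $b=2\tau F-2\sigma s$, that is,
\[
b=2\nu F\quad\text{in Case I},\qquad b=0.84-2w\quad\text{in Case II}.
\]
For integers $m\ge0$ let
\[
\FF_m(p,z)=A(p)+A(z)+tD(z)+\int_0^\infty\big[m^2wp^2+m^2(w+t)z^2-2mb\,pz\big]\dr .
\]

We expand
\[
\xi=p_0+\sum_{m\ge1}(p_m\cos m\theta+\tilde p_m\sin m\theta),\qquad
\eta=z_0+\sum_{m\ge1}(z_m\sin m\theta-\tilde z_m\cos m\theta).
\]
On each circle,
\[
\int|(-i\partial_\theta+\mu)(\xi+i\eta)|^2d\theta=\int\big[\xi_\theta^2+\eta_\theta^2+\mu^2(\xi^2+\eta^2)+4\mu\,\xi\eta_\theta\big]d\theta .
\]
Since $f'(1)=0$, we also have $\int|\nabla(f\xi)|^2=\int(F|\nabla\xi|^2-f\Delta f\,\xi^2)$, with no term on the unit circle. It follows that the left--hand side of \eqref{eq:key} equals
\[
2\pi\FF_0(p_0,z_0)+\pi\sum_{m\ge1}\big[\FF_m(p_m,z_m)+\FF_m(\tilde p_m,\tilde z_m)\big].
\]
It is therefore enough to prove, with $c$ independent of $m$, that
\begin{equation}\label{eq:goal}
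\FF_m(p,z)\ge c\,\big(N(p)+N(z)\big),
\end{equation}
where for $m=0$ we may assume $z(1)=0$.

Our tool is the completion of a square. For a locally Lipschitz function $R$ of $r$, put
\[
E[R]=\sigma^2-\alpha x-\dot R-R^2,
\]
and, on $(0,1)$,
\[
K[R]=g\,(R+Y),\qquad U[R]=wE[R]+2\nu FK[R].
\]
We use $\dot p^2\ge2Rp\dot p-R^2p^2$ and integrate by parts. Since $\dot w=-2\nu Fg$ and $w(1)=0$, we obtain
\begin{equation}\label{eq:ric}
A(p)\ge\int_0^1U[R]\,p^2\dr+\int_1^\infty Wp^2\dr,\qquad D(z)\ge\int_0^\infty E[R]\,z^2\dr .
\end{equation}
In the first inequality $R$ need only be defined on $(0,1]$.

\subsection{The radial mode}

The choice $R=-Y$ is allowed in the first inequality of \eqref{eq:ric}, because $Y$ has a simple pole at $1$ and $w$ has a double zero there. It gives $U[R]=0$. Hence
\begin{multline*}
\FF_0(p,z)\ge t\int_0^1\big[\dot z^2+(\sigma^2-\alpha x)z^2\big]\dr\\
+\int_1^\infty\big[Wp^2+(W-t\alpha x)z^2\big]\dr .
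\end{multline*}
If $z(1)=0$, the first integral is nonnegative by the variational characterization of $\alpha=j_\sigma^2$. By \eqref{eq:Wout} we have $W-t\alpha x\ge cx$ for $r>1$. This proves \eqref{eq:goal} for $m=0$.

\subsection{The first mode}

Let
\[
R_+(r)=\frac{j_\sigma r\,J'_{\sigma+1}(j_\sigma r)}{J_{\sigma+1}(j_\sigma r)},\qquad0<r\le1 .
\]
The Bessel equation gives $E[R_+]=-2\sigma-1$, and the recurrence relations give $R_+(1)=-\sigma-1$. By \eqref{eq:ML}, $\sigma+1-R_+$ is a power series in $x$ with positive coefficients and no constant term. The first coefficient is $\alpha/(2\sigma+4)$, and the sum of the coefficients is $2\sigma+2$. Hence
\begin{equation}\label{eq:Rplus}
\begin{aligned}
R_+&\ge1-\tfrac\alpha4x-\big(2-\tfrac\alpha4\big)x^2&&\text{in Case I},\\
R_+&\ge\tfrac32-2x-x^2&&\text{in Case II}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:one}
Inequality \eqref{eq:goal} holds for $m=1$ in Case I.
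\end{lemma}

\begin{proof}
By \eqref{eq:Y} and \eqref{eq:Rplus},
\[
(1-x)(R_++Y)\ge1+x-\big(2-\tfrac\alpha4\big)x(1-x^2)\ge1,
\]
so $K[R_+]\ge1$. We extend $R_+$ by $-1$ for $r>1$ and use it in \eqref{eq:ric} for $A(p)$, $A(z)$ and $D(z)$. On $(0,1)$ the resulting integrand is
\[
2\nu F\big(K[R_+](p^2+z^2)-2pz\big)\ge0 .
\]
For $r>1$ it is
\[
Wp^2+(W-t\alpha x)z^2-4\nu pz\ge\nu x\,(7p^2+0.63\,z^2-4|pz|).
\]
The last form is positive definite, since $7\cdot0.63>4$.
\end{proof}

In Case II we need two polynomial inequalities.

\begin{lemma}\label{lem:poly}
The following polynomials are nonnegative for $0\le y\le1$:
\begin{align*}
P_1(y)&=1.215-5.27y+8.01y^2-6y^3+4.695y^4-2.5y^6,\\
P_2(y)&=1.03-0.72y-5.22y^2+6.88y^3+3.03y^4-3.6y^5-0.63y^6 .
\end{align*}
\end{lemma}

\begin{proof}
Put $y=v/(1+v)$ with $v\ge0$. Then
\begin{align*}
(1+v)^6P_1&=1.215+2.02v-0.115v^2-2.36v^3+0.28v^4+4.37v^5+0.15v^6,\\
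(1+v)^6P_2&=1.03+5.46v+6.63v^2-0.6v^3+0.6v^4+4.8v^5+0.77v^6 .
\end{align*}
The negative terms are absorbed by the inequalities
\[
1.215+0.28v^4\ge v^2,\qquad 2.02v+4.37v^5\ge5v^3,\qquad 6.63v^2+0.6v^4\ge3v^3.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Inequality \eqref{eq:goal} holds for $m=1$ in Case II.
\end{lemma}

\begin{proof}
Write $p=\phi+\psi$ and $z=\phi-\psi$, so that $A(p)+A(z)=2A(\phi)+2A(\psi)$. We apply \eqref{eq:ric} to $A(\phi)$ with $R_+$, to $A(\psi)$ with $R_-=0.4-2x$, and to $D(z)$ with the continuous function
\[
R_0=\tfrac12-\tfrac32x-x^2\quad(r\le1),\qquad R_0=-2r\quad(r\ge1).
\]

For $r>1$ the resulting integrand is
\[
Wp^2+\big[W+t\big(\tfrac54+2r-(4+\pi^2)x\big)\big]z^2-1.68\,pz .
\]
By \eqref{eq:Wout} the coefficient of $z^2$ is at least $0.01x+0.37$, and $W\ge0.01x+4$. Since $4\cdot0.37>0.84^2$, the integrand is at least $0.01x(p^2+z^2)$.

On $(0,1)$ the integrand is $h_+\phi^2+h_-\psi^2+h_0(\phi-\psi)^2$, where
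\[
h_+=2F(K[R_+]-1)+0.32,\qquad h_-=2(U[R_-]+F)-0.32,
\]
\[
h_0=t\,(1+E[R_0]).
\]
We must show that it is nonnegative. We first bound each coefficient from below.

\emph{The coefficient $h_+$.} By \eqref{eq:Y} and \eqref{eq:Rplus},
\[
(1-x)(R_++Y)\ge1+0.28x(1-x)+x^3 .
\]
Together with \eqref{eq:g} this gives
\[
K[R_+]\ge1+0.4x+x^3+x\,(0.118-0.28x+0.238x^3).
\]
The last cubic has its minimum at a point $x_0<0.63$, where it equals $0.118-\frac23\cdot0.28\,x_0>0$. By \eqref{eq:w} we have $F\ge x(2-x)$. Moreover
\[
(2-x)(0.4+x^2)-(0.5+0.9x)=(1-x)(0.3-x+x^2)\ge0 .
\]
Therefore
\[
h_+\ge H_+:=0.32+x^2+1.8x^3 .
\]

\emph{The coefficient $h_-$.} We have $E[R_-]\ge0.09-4.27x-4x^2$ and
\[
(1-x)(R_-+Y)\ge-0.1+1.38x+0.72x^2 .
\]
Using both bounds in \eqref{eq:g}, we get $K[R_-]\ge-0.1+1.34x+x^2$. By the upper bound $w\le1-\frac32r+\frac12r^3$,
\begin{align*}
U[R_-]+F&\ge0.9+1.34x+x^2-w\,(0.81+5.61x+5x^2)\\
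&\ge0.09+x+2x^2+rP_1(r).
\end{align*}
Therefore
\[
h_-\ge H_-:=-0.16+2x+4x^2 .
\]

\emph{The coefficient $h_0$.} A direct computation gives
\[
h_0\ge H_0:=0.3456\,(1-5.37x+2.75x^2-3x^3-x^4).
\]

The form $H_+\phi^2+H_-\psi^2+H_0(\phi-\psi)^2$ is positive at $\phi=\psi=1$. Its determinant is $H_+H_-+H_0(H_++H_-)$, where
\begin{align*}
H_+H_-&=-0.0512+0.64x+1.12x^2+1.712x^3+7.6x^4+7.2x^5,\\
\frac{H_0(H_++H_-)}{0.3456}&=0.16+1.1408x-5.3x^2-20.03x^3-2.076x^4\\
&\qquad-12.05x^5-10.4x^6-1.8x^7 .
\end{align*}
Comparing coefficients, we see that the determinant is at least $xP_2(x)\ge0$. Hence the form is nonnegative.
\end{proof}

\subsection{The higher modes}

\begin{lemma}\label{lem:high}
In both cases,
\[
A(p)+\int_0^\infty\Big(5w-\frac{b^2}{w+t}\Big)p^2\dr\ge cN(p).
\]
\end{lemma}

\begin{proof}
For $r>1$ we have $b^2/t<4\nu$ in Case I and $b^2/t<2.05$ in Case II. So $W-b^2/t\ge cx$ by \eqref{eq:Wout}. By \eqref{eq:ric}, it remains to find $R$ such that
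\begin{equation}\label{eq:high}
U[R]+5w\ge\frac{b^2}{w+t}\qquad\text{on }(0,1).
\end{equation}

In Case I take $R=2-x$. Then $E[R]=-4+(6-\alpha)x-x^2\ge-5$. By \eqref{eq:Y},
\[
K[R]\ge2-0.11x(1-x)>\frac{2\nu}t .
\]
So the left--hand side of \eqref{eq:high} is at least $4\nu^2F/t\ge b^2/(w+t)$.

In Case II take $R=2-\frac53x-\frac23x^2$. Then
\[
E[R]=-\tfrac{15}4+(10-\pi^2)x+\tfrac{23}9x^2-\tfrac{20}9x^3-\tfrac49x^4\ge-4 .
\]
Moreover $b^2-w(w+t)=F\,(0.7056-3w)$. Hence \eqref{eq:high} follows if we prove
\begin{equation}\label{eq:highII}
(K[R]+3)(w+t)\ge0.7056+3t=1.7424 .
\end{equation}
By \eqref{eq:Y},
\begin{align*}
(1-x)(R+Y)&\ge1.5+0.11x-0.28x^2+0.67x^3\\
&=0.44+1.56x+(1-x)^2(1.06+0.67x).
\end{align*}
With $d=1-r$, we deduce from \eqref{eq:g} that
\[
K[R]\ge0.44+1.66x+0.37x^2\ge2.47-4.8d+2.4d^2\ge2.4-4d .
\]
Since $w\ge d^2$, the difference of the two sides of \eqref{eq:highII} is at least
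\[
0.12384-1.3824\,d+(5.4-4d)\,d^2 .
\]
For $d\le0.35$ this is at least $0.12384-1.3824d+4d^2$, which has negative discriminant. For $0.35\le d\le1$ it is positive because $(5.4-4d)d\ge1.4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We have proved \eqref{eq:goal} for $m=0$ and $m=1$. For $m\ge2$ put $Z=mz$. Then
\begin{multline*}
\FF_m(p,z)=\frac1{m^2}\,\FF_1(p,Z)\\
+\Big(1-\frac1{m^2}\Big)\Big\{A(p)+\int_0^\infty\big[(m^2+1)wp^2+(w+t)Z^2-2b\,pZ\big]\dr\Big\}.
\end{multline*}
The first term is at least $cN(z)$, by Lemmas \ref{lem:one} and \ref{lem:two}. In the braces we minimize pointwise in $Z$ and use $m^2+1\ge5$. By Lemma \ref{lem:high}, the second term is then at least $\frac34cN(p)$.
\end{proof}

\section{Comparison of the eigenvalues}\label{sec:proofs}

For $u\in\HH_\sigma$ define
\[
Tu=f\,\Big(\Re u+\frac is\Im u\Big),\qquad\Lambda(u)=\int_0^{2\pi}\Im u(1,\theta)\,d\theta .
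\]
Both maps are $\R$--linear. The map $T$ is injective and preserves supports. The functional $\Lambda$ is continuous, since $\HH_\sigma$ embeds in $H^1(\R^2)$.

\begin{lemma}\label{lem:T}
If $u\in\HH_\sigma$ and $\Lambda(u)=0$, then $Tu\in\HH_\tau$ and
\begin{equation}\label{eq:T}
Q_\tau(Tu)-\beta\|Tu\|_2^2+c\int_{\{r>1\}}|u|^2+\int_\Omega Vw|u|^2\le Q_\sigma(u)-\alpha\|u\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $u\in C_c^\infty(\Omega\setminus\{a\})$ we apply Proposition \ref{prop:key} with $u=\xi+is\eta$, and we use $V\geq0$ and $|Tu|^2\le F|u|^2$. The smooth functions in $\ker\Lambda$ are dense in $\ker\Lambda$, because $\Lambda$ is a continuous functional. On them, \eqref{eq:T} shows that $T$ is bounded from $\HH_\sigma$ to $\HH_\tau$. The statement follows by passing to the limit.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{flux}]
We claim that in Cases I and II
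\begin{equation}\label{eq:claim}
\lambda_k^a(\tau)\le\frac\beta\alpha\,\lambda_k^a(\sigma).
\end{equation}
Case I is \eqref{eq:flux}, which contains the upper bound in \eqref{eq:main}. Case II is the lower bound in \eqref{eq:main}, because $\lambda_k^a(1)=\lambda_k$.

After a dilation about $a$, with $V$ rescaled accordingly, we may assume that $\lambda_k^a(\sigma)=\alpha$. Let $X$ be the complex span of the first $k$ eigenfunctions of $Q_\sigma$. It has real dimension $2k$. We require of $u\in X$ that $\Lambda(u)=0$ and that $Tu$ be orthogonal to the first $k-1$ eigenfunctions of $Q_\tau$. These are $1+2(k-1)$ real linear conditions, so they have a solution $u\neq0$. For this $u$, Lemma \ref{lem:T} gives
\begin{equation}\label{eq:chain}
\big(\lambda_k^a(\tau)-\beta\big)\|Tu\|_2^2\le Q_\tau(Tu)-\beta\|Tu\|_2^2\le Q_\sigma(u)-\alpha\|u\|_2^2\le0 .
\end{equation}
Since $Tu\ne0$, this proves \eqref{eq:claim}.

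We turn to optimality, with $V=0$. On the unit disk centered at $a$, the eigenvalues of $Q_\nu$ are the numbers $j_{|m+\nu|,n}^2$ with $m\in\mathbb Z$ and $n\ge1$. On a disk which does not contain $a$, the magnetic potential can be gauged away.

Let $\Omega$ consist of $k$ unit disks with disjoint closures, one of them centered at $a$. Then $\lambda_k=j_0^2$ and $\lambda_k^a(\nu)=j_\nu^2$, so \eqref{eq:flux} is an equality. For $k\ge2$, let instead $\Omega$ consist of the unit disk centered at $a$ and of $k-2$ disks of radius $j_0/\pi$, again with disjoint closures. The small disks have first eigenvalue $\pi^2$ and second eigenvalue larger than $j_1^2$. Hence $\lambda_k^a=\pi^2$ and $\lambda_k=j_1^2$, so the lower bound in \eqref{eq:main} is attained.

To obtain simply connected examples, we place the disks in a row and join them by straight channels whose width tends to zero. The eigenvalues of these larger domains do not exceed those of $\Omega$. Their normalized eigenfunctions are bounded in $H^1$, and their weak limits vanish outside $\overline\Omega$, so these limits belong to the form domain on $\Omega$. By the min--max principle the eigenvalues converge to those of $\Omega$.
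\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Suppose that \eqref{eq:claim} is an equality, with the normalization above. Then equality holds throughout \eqref{eq:chain}. Hence $u$ is an eigenfunction of $Q_\sigma$ with eigenvalue $\alpha$, and $Tu$ is an eigenfunction of $Q_\tau$ with eigenvalue $\beta$. By \eqref{eq:T}, $u$ vanishes outside the unit disk $B$ centered at $a$, and $Vu=0$. Since $\Omega\setminus\{a\}$ is connected, unique continuation gives $\Omega\subset B$.

Thus $u$ minimizes the Rayleigh quotient on $B$ with circulation $\sigma$ and no electric potential. It follows that
\[
u=\varphi(r)\,(C_1+C_2e^{-i\theta}),
\]
where $C_2=0$ in Case I. In particular $u\neq0$ almost everywhere in $B$, and so $V=0$.

In Case II we have $Tu=J_1(j_1r)\,h(\theta)$, where $h$ is a trigonometric polynomial of degree at most one, which is constant only if $C_2=0$. The equation for $Tu$ gives $(-i\partial_\theta+1)^2h=h$ on some arc, hence everywhere. This excludes the frequencies $\pm1$, so $C_2=0$ in this case too.

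Therefore the function $\varphi(r)$, which is continuous and positive in $B\setminus\{a\}$, belongs to $H_0^1(\Omega)$. This forces $B\setminus\Omega$ to have zero capacity. The spectra of $\Omega$ are then those of $B$. In $B$, the equality $\lambda_k=j_0^2$ holds only for $k=1$, and the equalities $\lambda_k^a=\pi^2$ and $\lambda_k=j_1^2$ hold together only for $k=2$. For these indices the disk does give equality.
\end{proof}

\section{The optimal pole and minimal partitions}\label{sec:appl}

To use both bounds of Theorem \ref{main} at once, we need a pole at which two consecutive eigenvalues meet. For $k=1$ such a pole is found in \cite{NT}. For odd $k$ we use the classical sign change argument of Herzberg and Longuet--Higgins \cite{HL}.

\begin{lemma}\label{lem:cross}
The functions $a\mapsto\lambda_k^a$ are continuous on $\R^2$, and $\lambda_k^a=\lambda_k$ for large $|a|$. If $k$ is odd, there is $a\in\R^2$ with $\lambda_k^a=\lambda_{k+1}^a$.
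\end{lemma}

\begin{proof}
We write $Q^a$ and $\theta_a$ for the form $Q_{1/2}$ and the angle associated with the pole $a$. Continuity is known \cite{BNNT,Le}. We recall the argument, which needs no regularity of $\Omega$. Let $a_n\to a$. If $u\in C_c^\infty(\Omega\setminus\{a\})$, then $Q^{a_n}(u)\to Q^a(u)$. Conversely, if $Q^{a_n}(u_n)$ is bounded, then $u_n$ is bounded in $H_0^1(\Omega)$. By the Hardy inequality and \eqref{eq:domain}, any weak limit $u$ lies in the domain of $Q^a$, and $Q^a(u)\le\liminf Q^{a_n}(u_n)$ along the corresponding subsequence. Hence the eigenvalues converge, and so do the spectral projections onto isolated groups of eigenvalues.

If $a$ lies outside a closed disk containing $\Omega$, then $\theta_a$ has a smooth branch on that disk, and $Q^a(e^{-i\theta_a/2}u)=Q_0(u)$. Hence $\lambda_k^a=\lambda_k$ for such $a$.

Suppose now that $\lambda_k^a<\lambda_{k+1}^a$ for every $a$. The antilinear involution $u\mapsto e^{-i\theta_a}\bar u$ of \cite{HHHO} preserves $Q^a$ and is strongly continuous in $a$. Its fixed vectors in the span of the first $k$ eigenfunctions form a real vector bundle of rank $k$ over $\R^2$. Since $\R^2$ is contractible, this bundle is orientable. For $a$ on a large circle, a local frame is given by the functions $e^{-i\theta_a/2}u_l$, where $u_1,\dots,u_k$ are the first real eigenfunctions of $Q_0$. After one turn around the circle, each of these functions has changed sign. Orientability gives $(-1)^k=1$.
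\end{proof}

\begin{proof}[Proof of Corollary \ref{pole}]
By Lemma \ref{lem:cross} the maximum exists, and the upper bound is contained in \eqref{eq:main}. At the pole given by the lemma,
\[
\lambda_k^a=\lambda_{k+1}^a\ge\frac{\pi^2}{j_1^2}\,\lambda_{k+1}.
\]
For $k$ disjoint unit disks we have $\lambda_k=j_0^2$ and $\lambda_{k+1}=j_1^2$, so both bounds equal $\pi^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partition}]
We use the magnetic characterization of Helffer and Hoffmann--Ostenhof \cite{HH}, see also \cite{BH}. It states that a minimal $k$--partition of a smooth simply connected domain is the nodal partition of a $k$--th eigenfunction of the Aharonov--Bohm operator with circulation $1/2$ at each interior point where an odd number of arcs meet. If $a$ is the only such point, then $\mathfrak L_k=\lambda_k^a$, and we conclude by Theorem \ref{main}.
\end{proof}

\end{document}
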